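\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\Kb}{\overline{K}}
\newcommand{\hh}{\hat{h}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}

\title{The abelian Lehmer problem for ramified points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\sc Abstract.} On any simple abelian variety over a number field, we prove the height lower bound conjectured by David and Hindry, up to $\epsilon$ in the exponent, for all points whose field of definition is tamely ramified with large enough index above one fixed place of good reduction. The required index depends on $\epsilon$ but not on the degree. When the index exceeds a power of the logarithm of the degree, the loss is only logarithmic. We assume no complex multiplication, and nothing about the Galois group or the residue degrees.}

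\section{Introduction}

The subject of this paper is the smallest N\'eron--Tate height that a non-torsion point of given degree can have. This is the abelian version of a question asked by Lehmer in 1933.

\medskip

Lehmer's question is whether the Weil height of a non-zero algebraic number of degree $D$, not a root of unity, is always at least $c/D$. Dobrowolski \cite{Dob} answered it up to logarithmic factors.

\begin{thm}
There is $c>0$ such that every such number has height at least
\[
\frac{c}{D}\Big(\frac{\log\log 3D}{\log 3D}\Big)^{3}.
\]
\end{thm}

Now let $A$ be an abelian variety of dimension $g$ over a number field $K$, and let $\hh$ be the N\'eron--Tate height attached to a symmetric ample line bundle $L$. The \emph{degree} of $P\in A(\Kb)$ is $D=[K(P):K]$, and \emph{simple} will mean simple over $\Kb$. For simple varieties, the conjecture of David and Hindry \cite{DH} reads as follows.

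\begin{conj}\label{conj}
If $A$ is simple, there is $c>0$ such that $\hh(P)\ge cD^{-1/g}$ for every non-torsion point $P$ of degree $D$.
\end{conj}

Dobrowolski's proof uses a lift of Frobenius to characteristic zero. Complex multiplication provides such lifts, and Laurent \cite{Lau} for $g=1$, then David and Hindry \cite{DH} in general, obtained:

\begin{thm}\label{cm}
If $A$ is simple and has complex multiplication, every non-torsion point of degree $D$ satisfies $\hh(P)\ge cD^{-1/g}(\log 3D)^{-\kappa}$, where $c>0$ depends on $(A,L,K)$ and $\kappa$ on $g$.
\end{thm}

Without complex multiplication, the classical estimate is Masser's (see \cite{Mas84}, \cite{Mas86}, \cite{Mas89}). Its exponent grows with $g$, whereas the expected one decreases.

\begin{thm}
For any $A$, every non-torsion point of degree $D$ satisfies $\hh(P)\ge cD^{-2g-1}(\log 3D)^{-2g}$, where $c>0$ depends on $(A,L,K)$.
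\end{thm}

More is known under restrictions on $K(P)$. Baker and Silverman \cite{BS} treat abelian extensions. For Galois extensions, Galateau and Mah\'e \cite{GM} treat elliptic curves, and Kumar and Sahoo \cite{KS} obtain the exponent $2g+\epsilon$ in any dimension. There are also local conditions: Bombieri and Zannier \cite{BZ}, and Baker and Petsche \cite{BP}, use an upper bound for the local degrees above a prime, while Plessis and Sahoo \cite{PS} use an upper bound for the ramification above a place of degenerate reduction. These local estimates weaken as the ramification grows.

\subsection*{Results}

We show that, at a place of good reduction, large ramification brings the exponent arbitrarily close to the conjectured one. Let $v$ be such a place, with residue characteristic $p$. Fix a $K$-embedding of $\Kb$ into the completion $\Cv$ of an algebraic closure of $K_v$. Points of $A(\Kb)$ can then be reduced, and the inertia group at $v$ acts on them without changing their reduction.

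\begin{defn}
Let $b\ge1$. A $b$-packet is a finite subset of $A(\Kb)$, stable under inertia, whose points all have the same reduction, and which meets each coset of the torsion subgroup in at most $b$ points.
\end{defn}

Put $\kappa=13g^4$. Our main result is the following.

\begin{thm}\label{main}
Suppose that $A$ is simple. There is $C=C(A,L,K,v)>0$ with the following property. Let $0<\theta\le1$, $b\ge1$, $\eta=\theta/(4b)$ and $e\ge2/\eta$. Let $P$ be a point of degree $D$ whose set of conjugates over $K$ contains disjoint $b$-packets, with at least $e$ points each and at least $\theta D$ points in all. Then
\[
\hh(P)\ \ge\ \frac1C\Big(\frac{\eta}{\log 3D}\Big)^{\kappa}
(3D)^{-\frac1g-\frac{C}{\eta(\eta e)^{1/g}}}.
\]
\end{thm}

Some restriction on torsion is needed in the definition of a packet, since points of $p$-power order can have many conjugates with the same reduction. For tame ramification the restriction is automatic. Say that $P$ is \emph{$(e,\theta)$-ramified} at $v$ if
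\[
\sum_w [K(P)_w:K_v]\ \ge\ \theta D,
\]
where $w$ runs over the places of $K(P)$ above $v$ whose ramification index is prime to $p$ and at least $e$.

\begin{cor}\label{tame}
Let $A$ be any abelian variety with good reduction at $v$, and let $g_0$ be the least dimension of a non-zero abelian subvariety of $A_{\Kb}$. Given $\theta,\epsilon>0$, there are $e_0,c>0$ such that, for every non-torsion point $P$ of degree $D$:
\begin{enumerate}
\item if $P$ is $(e_0,\theta)$-ramified at $v$, then $\hh(P)\ge cD^{-1/g_0-\epsilon}$;
\item if $P$ is $((\log3D)^{g^2},\theta)$-ramified at $v$, then $\hh(P)\ge cD^{-1/g_0}(\log3D)^{-\kappa}$.
\end{enumerate}
\end{cor}

For these points, the second assertion gives a bound of the shape of Theorem \ref{cm} on every simple abelian variety. If $g_0\ge2$, the first gives Lehmer's inequality $\hh(P)\ge c/D$ as soon as the index exceeds a constant.

\medskip

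\noindent\textbf{Remark.} For simple $A$, the exponent $1/g$ cannot be lowered in this class of points. If $P$ is $(e,\theta)$-ramified and $mP'=P$ with $m$ prime to $p$, then $K(P')/K(P)$ is unramified above $v$. So $P'$ is again $(e,\theta)$-ramified; its degree is at most $m^{2g}D$ and its height is $\hh(P)/m^2$.

\medskip

Wild ramification and small residue fields are both covered when the conjugates stay distinct modulo torsion.

\begin{cor}\label{stable}
Suppose that $A$ is simple. There is $C'=C'(A,L,K,v)>0$ with the following property. Let $e\ge32$, and let $P$ be a point of degree $D$ whose conjugates are pairwise distinct modulo torsion and have at most $D/e$ distinct reductions at $v$. Then
\[
\hh(P)\ \ge\ \frac{1}{C'}(3D)^{-1/g-C'e^{-1/g}}(\log3D)^{-\kappa}.
\]
\end{cor}

We do not prove Conjecture \ref{conj} in general, even up to $\epsilon$. The argument gives nothing when the conjugates of $P$ have pairwise distinct reductions.

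\subsection*{Plan of the article}

The proof compares the rank of an evaluation matrix with its rank modulo a high power of a prime. It uses no lift of Frobenius, only the inseparability of multiplication by $p$ in characteristic $p$.

Section \ref{padic} contains the local estimates. After multiplication by a small power of $p$, a packet imposes few conditions on sections modulo a high power of $p$, however large its ramification is. A second lemma does the same for a subvariety. Exploiting congruences between conjugates in a determinant is the method of \cite{BZ}, and deepening a congruence by powers of $p$ is a standard device (see \cite{ADZ}). The factorization of $[p]$ through Frobenius was used by Galateau \cite{Gal}, together with the slope method and following the toric work of Amoroso and David \cite{AD}, to bound essential minima from below.

Section \ref{slopes} proves the form of Bost's slope inequality \cite{Bost} that we need. In Section \ref{param} we fix the parameters and select the packets. In Section \ref{use} we deduce the results, assuming that points of small height impose independent conditions in a nearly optimal degree.

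That interpolation statement is proved last, in Section \ref{interp}. It is of Bogomolov type. The estimates of \cite{Gal} require a hypothesis on the reductions of $A$, so we give a complete proof, based on our second local lemma. The comparison of Hilbert functions and the descent used there are adapted from the toric argument of Amoroso and Viada \cite{AV}.

\subsection*{Constants and conventions}

Heights attached to two symmetric ample bundles are comparable. We therefore assume that $L$ is the fourth power of such a bundle, and we rigidify it at the origin. Then $L$ is very ample and its ring of sections is generated in degree one, on $A$ and on every good reduction of $A$ (\cite{Mum70}, Theorem 9). We write $h^0(L)=n+1$ and take degrees with respect to $L$.

Absolute values extend the usual ones of $\Q$, and $L$ carries its canonical metrics. Thus, for $x\in A(K')$ and a non-zero $a$ in the fibre of $L^\nu$ at $x$,
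\begin{equation}\label{product}
\sum_w n_w\log\|a\|_w=-\nu\,\hh(x),\qquad n_w=\frac{[K'_w:\Q_w]}{[K':\Q]}.
\end{equation}
The constants $c_1,\dots,c_6\ge1$, and those implied by $\ll$, depend only on $(A,L,K)$. The constant $C_0$ of Section \ref{param} also depends on $v$.

\section{Two $p$-adic lemmas on abelian varieties}\label{padic}

\subsection{Approximate rank}

In this section $v$ is any place of good reduction. Let $\varpi$ be a uniformizer of $K_v$ and $\OO$ the valuation ring of $\Cv$. Let $F$ be the completion of the maximal unramified extension of $K_v$, and $R$ its valuation ring.

The bundle $L$ extends to a rigidified bundle on the abelian scheme $\mathcal A$ extending $A$, and this model induces the canonical metric. The free module
\[
M_\nu=H^0(\mathcal A_\OO,L^\nu)
\]
consists of the sections of norm at most $1$ everywhere. Its formation commutes with reduction, so by Nakayama's lemma the algebra $\bigoplus M_\nu$ is generated by $M_1$.

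Let $S\subset A(\Cv)$ be finite. Choosing a vector of norm one in each fibre gives an evaluation map $M_\nu\to\OO^S$.

\begin{defn}
For $\lambda>0$, let $\rk_{\nu,\lambda}(S)$ be the least $r$ for which there is a submodule $U\subset\OO^S$, generated by $r$ elements, such that the image of $M_\nu$ lies in
\[
U+\{a\in\OO^S:\ \max_x|a_x|\le \exp(-\lambda)\}.
\]
\end{defn}

This number does not depend on the chosen vectors. It is non-decreasing in $S$ and subadditive under unions.

\subsection{Multiples of a packet}

Choose formal parameters $t=(t_1,\dots,t_g)$ along the zero section. For $m\ge1$, let $A_m$ be the kernel of $\mathcal A(\OO)\to\mathcal A(\OO/\varpi^m)$; it is defined by $t\in(\varpi^m\OO)^g$. Since $[p](t)$ is $pt$ plus terms of degree at least two, we have $[p]A_m\subset A_{m+1}$. Since $[p]$ factors through Frobenius on the special fibre, the series $[q](t)$ is, modulo $\varpi$, a series in $t_1^q,\dots,t_g^q$ whenever $q$ is a power of $p$.

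\begin{lem}\label{packet}
Let $Z\subset A(\Kb)$ be a finite set, stable under inertia, whose points have the same reduction. Let $q$ be a power of $p$, let $j,G\ge1$ be integers, and put
\[
N=qp^{j-1},\qquad \lambda=jG\log|\varpi|^{-1}.
\]
Then, for every $\nu\ge1$,
\[
\rk_{\nu,\lambda}([N]Z)\ \le\ G^g\Big(1+\frac{2jG\,|Z|}{q}\Big).
\]
\end{lem}

\begin{proof}
By smoothness there is $a\in A(F)$ with the same reduction as $Z$. Take $x\in Z$ and let $m=[F(x):F]$ be the size of its inertia orbit. The valuation ring of $F(x)$ is $R[\pi]$, where $|\pi|^m=|\varpi|$. So $t(x-a)=\varphi(\pi)$ for some $\varphi\in(TR[[T]])^g$. There is $\psi\in(TR[[T]])^g$ with
\[
[q](\varphi(T))\equiv\psi(T^q)\pmod\varpi .
\]
Let $y(u)$ be the point with parameters $\psi(u)$. If $x'$ is in the orbit of $x$ and $\pi'$ is the corresponding conjugate of $\pi$, then $qx'-qa-y(\pi'^q)\in A_1$. Multiplying by $p^{j-1}$ gives
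\begin{equation}\label{curve}
Nx'=Na+p^{j-1}y(\pi'^q)+z(x'),\qquad z(x')\in A_j .
\end{equation}

Suppose first that $m>q$. Pull back $L^\nu$ along the morphism
\[
\operatorname{Spec}R[[u,z_1,\dots,z_g]]\longrightarrow\mathcal A,\qquad (u,z)\longmapsto Na+p^{j-1}y(u)+z,
\]
and trivialize it. Every element of $M_\nu$ becomes a power series with coefficients in $\OO$. By \eqref{curve}, the vector of its values at the points $Nx'$ is a convergent $\OO$-linear combination of the vectors
\[
\big(\pi'^{qi}\,t(z(x'))^\alpha\big)_{x'},\qquad i\ge0,\ \alpha\in\mathbb N^g .
\]
Such a vector is divisible by $\varpi^{jG}$ if $|\alpha|\ge G$ or $qi\ge jGm$. The number of the others is at most
\[
G^g\lceil jGm/q\rceil\le 2jG^{g+1}m/q .
\]
This bounds the approximate rank of the image of the orbit.

If $m\le q$, then $y(\pi'^q)\in A_1$, and so $Nx'\in Na+A_j$. The images of all such orbits thus lie in a single coset of $A_j$. Expanding around $Na$ shows that their union has approximate rank at most $G^g$. Adding the contributions proves the lemma.
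\end{proof}

\subsection{Multiples of a subvariety}

For a subvariety $W$ of $A$, let $H(W,k)$ be the dimension of the image of $H^0(A,L^k)$ in $H^0(W,L^k)$. It is the Hilbert function of $W$ in $\mathbb P^n$. The next lemma will be used at an auxiliary place, so we write $\ell$ for the residue characteristic.

\begin{lem}\label{variety}
Suppose that $\ell$ is odd and that $v$ is unramified over $\Q$. Let $W\subset A_{\Cv}$ be a subvariety, let $q$ and $Q$ be powers of $\ell$, and let $k\ge1$. Put $\nu=Q(k+n+1)$ and $\lambda=Q\log\ell$. Every finite subset $S$ of $[q]W$ satisfies
\[
\rk_{\nu,\lambda}(S)\ \le\ H(W,kq)\,h^0\big(L^{(n+1)Q}\big).
\]
\end{lem}

\begin{proof}
The residue field is perfect. So on the special fibre, $[q]$ is the absolute $q$-power Frobenius followed by a morphism of schemes $V$ commuting with $[-1]$. Hence $(V^*L)^q\simeq L^{q^2}$, and $\tau=V^*L\otimes L^{-q}$ is a symmetric line bundle killed by $q$. Being torsion, $\tau$ lies in $\mathrm{Pic}^0$, so $[-1]^*\tau\simeq\tau^{-1}$. As $q$ is odd, $\tau$ is trivial.

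Let $s_1,\dots,s_m$ be a basis of $M_k$ defined over the integers of $K_v$. By the preceding paragraph, and because $\ell$ is a uniformizer, there are $u_i\in M_{kq}$ with
\[
[q]^*s_i\equiv u_i^q\pmod\ell .
\]
The linear map $(a_i)\mapsto\sum a_iu_i|_W$ on $\OO^m$ has rank $r\le H(W,kq)$. Its kernel is a direct summand, since $\OO$ is a valuation ring. Choose $(a_{ji})\in\mathrm{GL}_m(\OO)$ whose rows of index $j>r$ lie in this kernel, and put $f_j=\sum_i a_{ji}^qs_i$. We have $\det(a_{ji}^q)\equiv\det(a_{ji})^q$ modulo $\ell$, so the $f_j$ form a basis of $M_k$. Moreover
\[
[q]^*f_j\equiv\Big(\sum_ia_{ji}u_i\Big)^q\pmod\ell .
\]
Therefore $\|f_j\|\le1/\ell$ on $[q]W$ for $j>r$.

A monomial of degree $\nu$ in $n+1$ variables is the product of the $Q$-th power of a monomial of degree $k$ and a monomial of degree $(n+1)Q$. Raising to the power $Q$ is additive modulo $\ell$. By Nakayama's lemma, $M_\nu$ is thus generated by the products $f_j^Qh$, where $h$ runs over a basis of $M_{(n+1)Q}$. Those with $j>r$ have norm at most $\ell^{-Q}$ on $S$, and there are $r\,h^0(L^{(n+1)Q})$ others.
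\end{proof}

\section{A slope inequality}\label{slopes}

\subsection{Small sections}

We need bases whose canonical norms do not grow with the degree. As in \cite{Bost}, they come from the theta group.

\begin{lem}\label{basis}
For every $\nu\ge1$, the space $H^0(A_{\Kb},L^\nu)$ has a basis of sections whose supremum norms are at most $1$ at all finite places and at most $c_1$ at all infinite places.
\end{lem}

\begin{proof}
Fix a non-zero $s\in H^0(A,L)$. After multiplying it by an integer, we may assume that its supremum norm is at most $1$ at every finite place. For $m\ge1$ the isomorphism $[m]^*L\simeq L^{m^2}$ is an isometry, so $[m]^*s$ has the same supremum norms as $s$.

The theta group of $L^{m^2}$ acts irreducibly on the space of sections (\cite{Mum66}, \S1). It is a central extension of a finite group by $\Kb^\times$, so each of its elements is a scalar multiple of an element of finite order. N\'eron functions are invariant under translation up to constants (\cite{Lang}, Chapter 11). Hence an element of the theta group multiplies each canonical metric by a constant, and an element of finite order is an isometry. The images of $[m]^*s$ under such elements span $H^0(A_{\Kb},L^{m^2})$.

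Write $\nu$ as a sum of at most four non-zero squares. The ring of sections is generated in degree one, so products of at most four of the sections just found span $H^0(A_{\Kb},L^\nu)$. Extract a basis.
\end{proof}

\subsection{The inequality}

Call a finite set $B\subset A(\Kb)$ \emph{independent in degree $\nu$} if the evaluation map from $H^0(A_{\Kb},L^\nu)$ to the sum of the fibres at the points of $B$ is surjective.

\begin{prop}\label{slope}
Let $B$ be a non-empty set, independent in degree $\nu$, whose points have height at most $1/\nu$. Let $v$ be a place of good reduction and let $\gamma,\lambda>0$. Suppose that, for every $K$-embedding $\sigma:\Kb\to\Cv$, the set $\sigma B$ has a subset $S$ with
\[
|S|-\rk_{\nu,\lambda}(S)\ge\gamma|B| .
\]
Then $\gamma\lambda\le c_2\log(3|B|)$. The constant $c_2$ does not depend on $v$.
\end{prop}

\begin{proof}
Let $\rho=|B|$. Choose $\rho$ elements $s_i$ of the basis of Lemma \ref{basis} such that $\Delta=\det(s_i(x))_{x\in B,\,i\le\rho}$ is non-zero. It is a vector in the tensor product of the fibres. Over a number field where everything is defined, \eqref{product} gives
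\[
\sum_wn_w\log\|\Delta\|_w=-\nu\sum_{x\in B}\hh(x)\ge-\rho .
\]
We have $\|\Delta\|_w\le(c_1\rho)^\rho$ at the infinite places and $\|\Delta\|_w\le1$ at the finite ones.

Let $w$ lie above $v$. Take $\sigma$ inducing $w$, a set $S$ as in the statement, and $r=\rk_{\nu,\lambda}(S)$. In a minor of size $|S|$ with rows $S$, each column is the sum of an element of a fixed module $U\subset\OO^S$ with $r$ generators and a vector of norm at most $\exp(-\lambda)$. On expanding by multilinearity, the terms with more than $r$ columns in $U$ vanish. So the minor has absolute value at most $\exp(-\lambda(|S|-r))$. Laplace expansion along $S$ yields $\|\Delta\|_w\le\exp(-\lambda\gamma\rho)$.

The places above $v$ have total weight at least $1/[K:\Q]$. Hence $\gamma\lambda\le[K:\Q](1+\log(c_1\rho))$.
\end{proof}

\section{Choice of the parameters and of the packets}\label{param}

From now on $A$ is simple, unless we say otherwise. We keep the notation and hypotheses of Theorem \ref{main}. Let $\Sigma$ be the set of conjugates of $P$, and let $Z_1,\dots,Z_s\subset\Sigma$ be the given packets.

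\subsection{The parameters}

Fix $C_0\ge1$ with $C_0\log|\varpi|^{-1}>c_2$, and put
\[
T=\frac{\log3D}{\eta},\qquad
G=\min\big\{\lfloor(\eta e/2)^{1/g}\rfloor,\ \lceil T\rceil\big\},\qquad
j=\Big\lceil\frac{C_0T}{G}\Big\rceil .
\]
We have $G\ge1$ because $\eta e\ge2$. Let $q$ be the least power of $p$ with $q\ge4jG^{g+1}/\eta$, and set
\[
N=qp^{j-1},\qquad\lambda=jG\log|\varpi|^{-1}.
\]
The choice of $j$ ensures that
\begin{equation}\label{deep}
\eta\lambda>c_2\log3D .
\end{equation}
By Lemma \ref{packet}, the choices of $G$ and $q$ ensure that, for all $i$ and $\nu$,
\begin{equation}\label{thin}
\rk_{\nu,\lambda}([N]Z_i)\le\frac{\eta e}{2}+\frac{\eta|Z_i|}{2}\le\eta|Z_i| .
\end{equation}

We also need to bound $N$. We have $G\le2T$, $jG\le(C_0+2)T$ and $1/\eta\le T$, so $q\ll pC_0T^{g+2}$. Moreover $j-1\le C_0T/G$ and $1/G\le4(\eta e)^{-1/g}+1/T$. Therefore
\begin{equation}\label{sizeN}
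N\ \ll\ C_0\,p^{C_0+1}\,T^{g+2}\,(3D)^{\frac{4C_0\log p}{\eta(\eta e)^{1/g}}} .
\end{equation}

\subsection{Selection of the packets}

Let $\Sigma'=[N]\Sigma$ be the set of conjugates of $NP$. The images of different packets may overlap, so we keep only some of them.

\begin{lem}\label{select}
There is $S\subset\Sigma'$ such that $|S|-\rk_{\nu,\lambda}(S)\ge\eta|\Sigma'|$ for every $\nu\ge1$.
\end{lem}

\begin{proof}
The Galois group is transitive on $\Sigma$, so all fibres of $\Sigma\to\Sigma'$ have the same size $f$, and $|\Sigma'|=D/f$. Keep each packet with probability $1/f$, independently. Let $S$ be the union of the images of the packets kept, and let $X$ be the sum of the cardinalities of these packets. The expectation of $X$ is at most $|\Sigma'|$, and $\rk_{\nu,\lambda}(S)\le\eta X$ by \eqref{thin}.

Let $y\in\Sigma'$ have $f_y$ preimages in $\bigcup Z_i$. These preimages differ by torsion points, so they belong to at least $f_y/b$ packets. As $f_y\le f$, the probability that $y\in S$ is at least
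\[
1-\exp\Big(-\frac{f_y}{bf}\Big)\ge\frac{f_y}{2bf}.
\]
Since $\sum_y f_y\ge\theta D$, the expectation of $|S|$ is at least $\theta D/(2bf)=2\eta|\Sigma'|$. Some outcome therefore has $|S|-\eta X\ge\eta|\Sigma'|$.
\end{proof}

\section{Use of the slope inequality}\label{use}

To apply Proposition \ref{slope} we must know that $\Sigma'$ is independent in a degree close to $D^{1/g}$. The following statement is proved in Section \ref{interp}, using only Lemma \ref{variety} and Proposition \ref{slope} from what precedes.

\begin{prop}\label{independent}
Let $A$ be simple, let $D\ge1$, and put $\nu=\lceil c_3D^{1/g}(\log3D)^{6g^4+1}\rceil$. Any set of at most $D$ points of $A(\Kb)$ of height at most $1/\nu$ is independent in degree $\nu$.
\end{prop}

\subsection{Proof of Theorem \ref{main}}

Take $\nu$ as in Proposition \ref{independent}, and suppose that $N^2\hh(P)\le1/\nu$. Then $\Sigma'$ is independent in degree $\nu$. It is Galois stable, so all $K$-embeddings of $\Kb$ in $\Cv$ send it to the same set. By Lemma \ref{select}, Proposition \ref{slope} applies with $B=\Sigma'$ and $\gamma=\eta$. It gives $\eta\lambda\le c_2\log3D$, which contradicts \eqref{deep}. Hence
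\[
\hh(P)>\frac{1}{N^2\nu}.
\]
The theorem follows from \eqref{sizeN}, because $2(g+2)+6g^4+1\le\kappa$.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{stable}]
Group the conjugates by their reduction. Each class is a $1$-packet. The classes with fewer than $e/2$ elements contain fewer than $D/2$ conjugates in all. Apply Theorem \ref{main} to the other classes, with $\theta=1/2$, $b=1$, and $e/2$ in place of $e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tame}]
We first show that tame inertia orbits are $b$-packets, with $b$ depending only on $A/K$ and $v$. Let $F_1=F(A[p])$, and let $\Gamma$ be the torsion subgroup of the kernel of reduction in $A(F_1)$. Since $F_1$ is discretely valued, a fixed power of $p$ sends this kernel into a neighbourhood of the origin on which the logarithm is injective. So $\Gamma$ has bounded exponent and is finite. Put $b=|\Gamma|$.

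Suppose that $F(x)/F$ is tame, hence cyclic of degree prime to $p$, and that a point of the orbit of $x$ differs from $x$ by a torsion point $y$. Then $y$ reduces to zero, so its order is a power of $p$. The degree of $F_1(y)/F_1$ is a power of $p$, and it is prime to $p$ because $y\in A(F(x))$. Thus $y\in\Gamma$, which proves the claim.

If $A$ is simple and $P$ is $(e,\theta)$-ramified, the tame orbits of size at least $e$ therefore satisfy the hypothesis of Theorem \ref{main}, with $\eta$ fixed, once $e\ge2/\eta$. Taking $e=e_0$ large gives the first assertion. If $e^{1/g}$ is at least a fixed positive multiple of $\log3D$, the factor $(3D)^{C/(\eta(\eta e)^{1/g})}$ is bounded. This gives the second assertion for large $D$, and Northcott's theorem covers bounded $D$.

In general, choose a finite extension $K'/K$ and an isogeny $\phi=(\phi_i):A_{K'}\to\prod A_i$ onto a product of at most $g$ simple varieties. These have good reduction at the place $v'$ of $K'$ induced by our embedding. The conjugates of $P$ over $K$ all have the same height, and they split into orbits over $K'$. Replacing $P$ by one of them, we may assume that $P$ is $(e/[K':K],\theta)$-ramified at $v'$. The size of the inertia orbit of a point $x$ is at most $\deg\phi$ times the product of the sizes of the orbits of the $\phi_i(x)$. Hence, for some $i$, the point $\phi_i(P)$ is $(e',\theta/g)$-ramified at $v'$, where
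\[
e'=\big(e/([K':K]\deg\phi)\big)^{1/g}.
\]
Its degree over $K'$ is at most $D$, its height is $\ll\hh(P)$, and $g_0\le\dim A_i\le g$. Applying Theorem \ref{main} to $\phi_i(P)$ as in the previous paragraph gives both assertions.
\end{proof}

\section{Interpolation and surjectivity of the evaluation map}\label{interp}

It remains to prove Proposition \ref{independent}. We first show that a divisor contains few points of small height. All varieties in this section are defined over $\Kb$.

\subsection{Degrees and Hilbert functions}

A closed subset of $A$ is \emph{cut out in degree $\delta$} if it is the common zero set of some sections of $L^\delta$. It is then cut out in every larger degree. We use three facts.

\medskip

\noindent(a) \emph{If $X$ is cut out in degree $\delta$, its translates are cut out in degree $\delta+1$, and $[q]X$ is cut out in degree $\delta q^{2g-2}+1$.} Indeed, $L\otimes\tau$ has no base point for $\tau\in\mathrm{Pic}^0(A)$. So a set defined by sections of a bundle algebraically equivalent to $L^m$ is cut out in degree $m+1$. This applies to translates of $X$ with $m=\delta$. It applies to $[q]X$ with $m=\delta q^{2g-2}$, because $[q]X$ is defined by the norms under $[q]$ of all sections of $L^\delta$ vanishing on $X$.

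\medskip

\noindent(b) \emph{If $X$ is cut out in degree $\delta$, its irreducible components $W$ satisfy
$\sum_W\delta^{\dim W}\deg W\le\delta^g\deg A$.} This is B\'ezout's inequality (\cite{Phi}, Proposition 3.3).

\medskip

\noindent(c) Let $W\subset\mathbb P^n$ be irreducible of dimension $d$. Chardin \cite{Cha} proved that $H(W,k)\le\binom{k+d}{d}\deg W$. If $W$ is a component of an intersection of hypersurfaces of degree at most $\delta$, and $m=(n-d)(\delta-1)$, then $H(W,k)\ge\binom{k+d-m}{d}\deg W$ for $k>m$ (Chardin and Philippon \cite{CP}, Corollaire 3). The equations of $A$ have bounded degree. So \emph{if $W$ is a component of a subset of $A$ cut out in degree $\delta$, then}
\[
H(W,k)\gg k^d\deg W\qquad\text{for }k\ge c_4\delta .
\]

\subsection{Small points on an obstructing subvariety}

Put $\Phi(\delta)=\lceil c_5\,\delta(\log3\delta)^{6g^2}\rceil$, where $c_5$ is fixed in the next proof.

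\begin{prop}\label{obstruction}
Let $X$ be cut out in degree $\delta$, and let $W$ be an irreducible component of $X$ of dimension $d$, with $0<d<g$. Some section of $L^{\Phi(\delta)}$ vanishes at all points of $W$ of height at most $1/\Phi(\delta)$, without vanishing on $W$.
\end{prop}

\begin{proof}
\emph{The auxiliary prime.} The stabilizer of $W$ is finite, because $A$ is simple. It equals $\bigcap_{x\in W}(W-x)$, and $W$ is cut out in degree $\deg W$. By (a) and (b), its order is $\ll(\deg W)^g\ll\delta^{g^2}$. Chebyshev's estimate gives an odd prime $\ell\ll\log3\delta$ which does not divide this order, is unramified in $K$, and lies under a place $v$ of good reduction.

Let $C_1\ge2$ be a large constant depending only on $(A,L,K)$. Let $Q$ and $q$ be the least powers of $\ell$ with
\[
Q\ge C_1\log3\delta,\qquad q\ge C_1Q^g .
\]
No non-zero point of $A[q]$ stabilizes $W$, so $[q]$ is generically injective on $W$. Hence $W'=[q]W$ has degree $q^{2d}\deg W$.

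\medskip

\emph{Equations for $W'$.} Let $E=\{t\in A[q]:W+t\subset X\}$ and $Y=\bigcap_{t\in E}(X-t)$. Then $W\subset Y\subset X$. We claim that $W'$ is a component of $[q]Y$.

Let $Y_0$ be a component of $Y$ with $W'\subset[q]Y_0$. Then $W+t_0\subset Y_0$ for some $t_0\in A[q]$. This gives $E+t_0\subset E$, hence $E+t_0=E$ and $Y-t_0=Y$. So $Y_0-t_0$ is an irreducible subset of $X$ containing $W$, and it equals $W$. The claim follows. By (a), $[q]Y$ is cut out in degree $\delta'=(\delta+1)q^{2g-2}+1$.

\medskip

\emph{Comparison of ranks.} Put $k=\lceil c_4\delta'\rceil$, $\nu=Q(k+n+1)$ and $\rho=H(W',\nu)$. By (c),
\[
\rho\gg q^{2d}(Qk)^d\deg W,\qquad
H(W,kq)\,h^0\big(L^{(n+1)Q}\big)\ll(kq)^dQ^g\deg W .
\]
The ratio of the second quantity to the first is $\ll Q^{g-d}/q^d\le1/C_1$. For $C_1$ large it is at most $1/2$. We also have $\rho\ll\nu^g$, so $\log3\rho\ll\log3\delta+\log C_1$. For $C_1$ large, therefore,
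\begin{equation}\label{Qlarge}
\tfrac12\,Q\log\ell>c_2\log3\rho .
\end{equation}
Fix such a $C_1$. Then $Q\ll(\log3\delta)^2$ and $q\ll(\log3\delta)^{2g+1}$, so
\[
q^2\nu\ll\delta q^{2g}Q\ll\delta(\log3\delta)^{4g^2+2g+2}.
\]
As $g\ge2$, we can choose $c_5$ so that $q^2\nu\le\Phi(\delta)$.

\medskip

\emph{Conclusion.} Let $W_0$ be the set of points of $W$ of height at most $1/\Phi(\delta)$, and suppose the proposition false. Then any section of degree at most $\Phi(\delta)$ vanishing on $W_0$ vanishes on $W$. Pulling back by $[q]$, we see that any section of $L^\nu$ vanishing on $[q]W_0$ vanishes on $W'$. So $[q]W_0$ contains a set $B$ of $\rho$ points which is independent in degree $\nu$. Its points have height at most $q^2/\Phi(\delta)\le1/\nu$.

For each $K$-embedding $\sigma:\Kb\to\Cv$, Lemma \ref{variety} applied to $\sigma W$ gives $\rk_{\nu,\,Q\log\ell}(\sigma B)\le\rho/2$. Proposition \ref{slope} with $\gamma=1/2$ now contradicts \eqref{Qlarge}.
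\end{proof}

\subsection{Iteration and descent}

\begin{prop}\label{count}
Let $\delta\ge1$ and $\Theta=c_6\,\delta(\log3\delta)^{6g^3}$. A non-zero section of $L^\delta$ vanishes at fewer than $\Theta^g$ points of height at most $1/\Theta$.
\end{prop}

\begin{proof}
This is clear for $g=1$, so let $g\ge2$. Put $\delta_0=\delta$ and $\delta_{i+1}=\Phi(\delta_i)$, so that $\delta_{g-1}\ll\delta(\log3\delta)^{6g^3}$. Call a point \emph{small} if its height is at most $1/\delta_{g-1}$. Let $V$ be an irreducible subvariety of positive dimension on which the given section vanishes. We claim that some section of degree at most $\delta_{g-1}$ vanishes at the small points of $V$ but not on $V$.

Suppose not. Let $X_i$ be the common zero set of all sections of $L^{\delta_i}$ vanishing on $V$, and let $d_i$ be the largest dimension of a component of $X_i$ containing $V$. Then $X_{i+1}\subset X_i$ and $1\le d_{i+1}\le d_i\le g-1$. So $d_{i+1}=d_i$ for some $i\le g-2$, and $X_i$, $X_{i+1}$ have a common component $W\supset V$. Proposition \ref{obstruction} gives a section of $L^{\delta_{i+1}}$ vanishing at the small points of $W$ but not on $W$. By our assumption it vanishes on $V$, hence on $X_{i+1}\supset W$. This contradiction proves the claim.

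Start from the divisor of the given section, which has degree $\delta\deg A$. Intersect each of its components with a section provided by the claim, and repeat with the components obtained. No small point is lost. Each round lowers the dimension by one and multiplies the total degree by at most $\delta_{g-1}$. After $g-1$ rounds, at most $\delta_{g-1}^g\deg A$ points remain. It suffices to take $c_6$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{independent}]
Let $B$ be the given set and put $\Lambda=c_6(\log3D)^{6g^3}$. For $c_3$ large we have
\[
\nu\ge D^{1/g}\big(1+(2\Lambda)^g\log3D\big),
\]
and in particular $\nu\ge D^{1/g}\Lambda$. By Proposition \ref{count}, a non-zero section of degree $\delta\le D^{1/g}$ vanishes at fewer than $(\delta\Lambda)^g$ points of $B$.

Fix $x\in B$, and let $S$ be a non-empty subset of $B\setminus\{x\}$. We claim that some section of degree at most $D^{1/g}$ is non-zero at $x$ and vanishes at $|S|/(2\Lambda)^g$ or more points of $S$.

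If $|S|\le(2\Lambda)^g$, take a section of $L$ vanishing at one point of $S$ and not at $x$. Otherwise let $\delta=\lfloor|S|^{1/g}/\Lambda\rfloor$. No non-zero section of $L^\delta$ vanishes on all of $S$. So $S$ has a subset $S_0$ of $h^0(L^\delta)$ points on which evaluation is bijective, and there is a basis of sections each vanishing at all points of $S_0$ but one. One of them is non-zero at $x$, since $L^\delta$ has no base point. It vanishes at no fewer than $h^0(L^\delta)-1\ge\delta^g\ge|S|/(2\Lambda)^g$ points of $S$. This proves the claim.

Apply the claim to $B\setminus\{x\}$, discard the points where the section vanishes, and repeat. No point remains after at most $1+(2\Lambda)^g\log D$ steps. The product of the sections used has degree at most $\nu$. Multiplying it by a section of complementary degree which is non-zero at $x$, we obtain a section of $L^\nu$ vanishing on $B\setminus\{x\}$ and not at $x$. As $x$ was arbitrary, $B$ is independent in degree $\nu$.
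\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} F. Amoroso and S. David, Minoration de la hauteur normalis\'ee dans un tore, \emph{J. Inst. Math. Jussieu} 2 (2003).

\bibitem{ADZ} F. Amoroso, S. David and U. Zannier, On fields with Property (B), \emph{Proc. Amer. Math. Soc.} 142 (2014).

\bibitem{AV} F. Amoroso and E. Viada, Small points on subvarieties of a torus, \emph{Duke Math. J.} 150 (2009).

\bibitem{BP} M. Baker and C. Petsche, Global discrepancy and small points on elliptic curves, \emph{Int. Math. Res. Not.} (2005).

\bibitem{BS} M. Baker and J. Silverman, A lower bound for the canonical height on abelian varieties over abelian extensions, \emph{Math. Res. Lett.} 11 (2004).

\bibitem{BZ} E. Bombieri and U. Zannier, A note on heights in certain infinite extensions of $\Q$, \emph{Rend. Lincei Mat. Appl.} 12 (2001).

\bibitem{Bost} J.-B. Bost, P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres, S\'eminaire Bourbaki, Exp.~795, \emph{Ast\'erisque} 237 (1996).

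\bibitem{Cha} M. Chardin, Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique, \emph{Bull. Soc. Math. France} 117 (1989).

\bibitem{CP} M. Chardin and P. Philippon, R\'egularit\'e et interpolation, \emph{J. Algebraic Geom.} 8 (1999); erratum, 11 (2002).

\bibitem{DH} S. David and M. Hindry, Minoration de la hauteur de N\'eron--Tate sur les vari\'et\'es ab\'eliennes de type C.M., \emph{J. Reine Angew. Math.} 529 (2000).

\bibitem{Dob} E. Dobrowolski, On a question of Lehmer and the number of irreducible factors of a polynomial, \emph{Acta Arith.} 34 (1979).

\bibitem{Gal} A. Galateau, Le probl\`eme de Bogomolov effectif sur les vari\'et\'es ab\'eliennes, arXiv preprint (2008).

\bibitem{GM} A. Galateau and V. Mah\'e, Some consequences of Masser's counting theorem on elliptic curves, \emph{Math. Z.} 285 (2017).

\bibitem{KS} N. Kumar and S. Sahoo, Lehmer-type bounds and counting rational points of bounded heights on abelian varieties, arXiv:2311.11266.

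\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{Lau} M. Laurent, Minoration de la hauteur de N\'eron--Tate, in \emph{S\'eminaire de th\'eorie des nombres, Paris 1981--82}, Progr. Math. 38, Birkh\"auser, 1983.

\bibitem{Mas84} D. Masser, Small values of the quadratic part of the N\'eron--Tate height on an abelian variety, \emph{Compositio Math.} 53 (1984).

\bibitem{Mas86} D. Masser, letter to D. Bertrand, 1986.

\bibitem{Mas89} D. Masser, Counting points of small height on elliptic curves, \emph{Bull. Soc. Math. France} 117 (1989).

\bibitem{Mum66} D. Mumford, On the equations defining abelian varieties I, \emph{Invent. Math.} 1 (1966).

\bibitem{Mum70} D. Mumford, Varieties defined by quadratic equations, in \emph{Questions on Algebraic Varieties} (C.I.M.E., Varenna, 1969), Cremonese, 1970.

\bibitem{Phi} P. Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs, \emph{Bull. Soc. Math. France} 114 (1986).

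\bibitem{PS} A. Plessis and S. Sahoo, Lower bounds for heights on some algebraic dynamical systems, arXiv:2502.03039.

\end{thebibliography}
\end{document}
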